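\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ber}{\textup{Ber}}
\newcommand{\Bin}{\textup{Bin}}
\newcommand{\rank}{\textup{rank}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Vertex-minors of a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph state is a universal resource for measurement-based quantum computation if its graph has a polynomially large grid as a vertex-minor. Ghosh--Hangleiter--Helsen proved that a random $d$-regular graph on $n$ vertices has such a grid when $d=\Theta(n^\alpha)$ for a fixed $0<\alpha<1$, and left universality open for the other degrees. We settle the question for all degrees. If $3\le d\le n-4$, then with high probability a random $d$-regular graph contains \emph{every} graph on $\Omega(\sqrt{n/\log n})$ vertices as a vertex-minor. If $\min(d,n-1-d)\ge \sqrt n\log n$, then the same holds for every graph on $\Omega(\sqrt n)$ vertices. The range of $d$ cannot be enlarged, and no graph on $n$ vertices does better than $O(\sqrt n)$.
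\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and a vertex $v$, let $G*v$ be the graph obtained by toggling every pair of neighbors of $v$. This operation is called \emph{local complementation}, and the graphs that arise from $G$ by local complementations and vertex deletions are its \emph{vertex-minors}. We call a set $U\subseteq V(G)$ \emph{universal} if each graph with vertex set $U$ is a vertex-minor of $G$. We write $u(G)$ for the largest $k$ such that each graph on $k$ vertices is isomorphic to a vertex-minor of $G$.

Vertex-minors describe what can be extracted from a graph state. If $H$ is a vertex-minor of $G$, then single-qubit Clifford gates and Pauli measurements convert the state of $G$ into the state of $H$ \cite{HEB,VDD}. The states of square grids support universal measurement-based quantum computation \cite{RB}. Hence so does any family of graphs with polynomially large grids as vertex-minors.

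Regular graphs have been used to study how this computational power depends on connectivity. Ghosh, Deshpande, Hangleiter, Gorshkov, and Fefferman \cite{GDHGF} found a dichotomy in the worst case. Single-qubit measurements on a $d$-regular graph state are easy to simulate if $d\le2$ or $d\ge n-3$, while there are hard instances for the degrees $3\le d\le n-4$. Ghosh, Hangleiter, and Helsen \cite{GHH} then investigated whether typical regular graphs obey the same dichotomy. Let $G_{n,d}$ be a uniformly random $d$-regular graph on $[n]$, where $nd$ is even. Their result on universality is the following.

\begin{theorem}[\cite{GHH}]\label{thm:GHH}
Fix $0<\alpha<1$ and let $d=\Theta(n^\alpha)$. With high probability, $G_{n,d}$ has an induced square grid with $n^{\Omega(1)}$ vertices.
\end{theorem}

For small degrees and for degrees near $n/2$ they gave evidence of other kinds, namely anticoncentration and bounds on entanglement. This leaves the following question.

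\begin{question}\label{q:main}
Is it true for every $3\le d\le n-4$ that, with high probability, $G_{n,d}$ has a square grid with $n^{\Omega(1)}$ vertices as a vertex-minor?
\end{question}

For bounded $d$, a theorem of Korhonen \cite{Kor} supplies polynomially large grids as induced minors. For $d=\Omega(n)$ induced subgraphs are of no use, since the independence number is only $O(\log n)$. Dense graphs have been treated in the binomial model. Ascoli, Frederickson, Frederickson, McFarland, and Post \cite{AFFMP} proved that with high probability all sets of $c\sqrt n$ vertices in $G(n,1/2)$ are universal. Chao and Xu \cite{CX} obtained this for sets of size $p^*\sqrt n/100$ in $G(n,p)$, where $p^*=\min(p,1-p)\ge100\log n/\sqrt n$. Both proofs use the independence of the edges, and the second bound degrades as the average degree falls to $\sqrt n$. In a $d$-regular graph one cannot ask for all $k$-sets to be universal unless $k\le d+1$ \cite{CCMPST}, which is why we work with $u(G)$.

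We answer Question~\ref{q:main} in the affirmative. Grids can be replaced by arbitrary graphs, and the bound is nearly the same for all degrees.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $3\le d\le n-4$ with $nd$ even, and put $d^*=\min(d,n-1-d)$. Then the following hold with probability $1-o(1)$ as $n\to\infty$, uniformly in $d$.
\begin{enumerate}[label=(\alph*)]
\item $u(G_{n,d})\ge c\sqrt{n/\log n}$.
\item If $d^*\ge\sqrt n\log n$, then $u(G_{n,d})\ge c\sqrt n$.
\end{enumerate}
\end{theorem}

The range of $d$ is exact. If $d^*\le2$, then every $d$-regular graph has rank-width at most $3$. Rank-width does not increase under taking vertex-minors \cite{Oum}, so such a graph has only bounded grids as vertex-minors. Moreover, part (b) is optimal up to the constant and part (a) up to a factor $O(\sqrt{\log n})$. Indeed, local complementations turn an $n$-vertex graph $G$ into at most $6^n$ graphs, because each of them is determined by an element of $\mathrm{Sp}_2(\F_2)^n$ \cite{VDD}. Thus $k=u(G)$ satisfies $2^{\binom k2}\le 6^nn^k$, and so $u(G)=O(\sqrt n)$.

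The proof performs local complementations at a random subset of a large set $W$ and follows their effect on a set $U$. As in \cite{AFFMP,CX}, the Fourier coefficients of the resulting graph on $U$ are biases of quadratic forms, and these are controlled by ranks. The main new estimate is Lemma~\ref{lem:bias}. It allows the graph on $W$ to be arbitrary, and it still applies when each vertex of $W$ has only two random neighbors in $U$. For large $d^*$ we use it to show that $G(n,p)$ fails with probability at most $n^{-2n}$, which is small enough to condition on regularity. For small $d^*$ no vertex has enough neighbors. There we grow trees and merge each of them into one vertex of degree $\Omega(\sqrt{n\log n})$, without changing the graph on $W$.

\medskip\noindent\textbf{Notations.} Logarithms are natural and $n$ is always assumed to be large. Matrices and ranks are over $\F_2$. For a vector or matrix $x$, we write $|x|$ for its number of nonzero entries and $\langle x,y\rangle$ for the entrywise inner product. The row of a matrix $Z$ with index $a$ is $Z_a$. We identify a set of pairs $F$ with a graph and with its adjacency matrix. It has $e(F)$ edges, and $V(F)$ is its set of non-isolated vertices. The closed neighborhood of $v$ is $N[v]$.

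\medskip\noindent\textbf{Paper Organization.} Section~\ref{sec:prelim} contains the bias estimate and two standard facts about regular graphs. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and discuss what remains open in Section~\ref{sec:conclude}.

\section{Preliminary}\label{sec:prelim}

Let $U$ and $W$ be disjoint vertex sets in a graph $G$, and let $Z\in\F_2^{U\times W}$ be the biadjacency matrix between them. Fix an order on $W$. For $S\subseteq W$, let $G_S$ be the result of locally complementing at the vertices of $S$ in increasing order. The next lemma is due to Chao and Xu, and we include its short proof.

\begin{lemma}[\cite{CX}]\label{lem:matrix}
There is a symmetric matrix $M_S\in\F_2^{W\times W}$, determined by $G[W]$ and $S$, that is invertible on $S\times S$ and zero elsewhere, such that $G_S[U]$ and $G[U]$ differ at a pair $ab$ exactly when $(ZM_SZ^T)_{ab}=1$.
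\end{lemma}

\begin{proof}
Let $w_1<\dots<w_r$ be the elements of $S$, and let $z_i\in\F_2^U$ be the neighborhood of $w_i$ in $U$ at step $i$. Then $z_i$ is the column of $Z$ at $w_i$ plus the sum of those $z_j$, $j<i$, for which $w_j$ is adjacent to $w_i$ at step $j$. These adjacencies depend only on $G[S]$. Thus $(z_1,\dots,z_r)=Z'L$, where $Z'$ consists of the columns of $Z$ in $S$ and $L$ is a unitriangular matrix determined by $G[S]$. The total change on $U$ is the off-diagonal part of $\sum_iz_iz_i^T$, so we may take $M_S=LL^T$, padded with zeros.
\end{proof}

For $F\subseteq\binom U2$, define
\[
\beta_F=\E_S\,(-1)^{\sum_{ab\in F}Z_aM_SZ_b^T},
\]
where $S$ is a uniformly random subset of $W$. Note that $\beta_F$ depends only on $G[W]$ and on the rows of $Z$ in $V(F)$.

\begin{lemma}\label{lem:criterion}
If $\sum_{\varnothing\ne F\subseteq\binom U2}|\beta_F|<1$, then $U$ is universal.
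\end{lemma}

\begin{proof}
Let $H$ be a graph on $U$. By Lemma~\ref{lem:matrix} and Fourier inversion, $\PP_S(G_S[U]=H)=2^{-\binom{|U|}2}\sum_F\pm\beta_F$, and the term $F=\varnothing$ equals $+1$. So this probability is positive.
\end{proof}

To bound $\beta_F$, we first show that a matrix of large rank rarely maps a random vector to a much sparser one.

\begin{lemma}\label{lem:weight}
Let $\Delta$ be a matrix of rank $\rho$ and let $0<\theta\le1/4$. Let $\eta$ be a random row vector whose entries are independent, each equal to $1$ with probability in $[\theta,1/2]$. Then
\[
\PP(|\eta\Delta|<\theta\rho/2)\le e^{-\theta\rho/8}.
\]
\end{lemma}

\begin{proof}
Choose sets $I,J$ of size $\rho$ such that $\Delta[I,J]$ is invertible. We can write $\eta|_I=\xi+\xi'$, where $\xi$ has independent $\Ber(\theta)$ entries and $\xi'$ is independent of $\xi$. Condition on $\xi'$ and on the entries of $\eta$ outside $I$. Then $(\eta\Delta)|_J$ is an injective function of $\xi$. So the number of values of $\xi$ for which the event holds is at most the size of the ball $\{x\in\F_2^I:|x|<\theta\rho/2\}$. Among all sets of that size, the ball has the largest probability under the law of $\xi$. This probability is $\PP(\Bin(\rho,\theta)<\theta\rho/2)\le e^{-\theta\rho/8}$.
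\end{proof}

Call a random vector $y\in\F_2^A$ \emph{$q$-mixing} if $|\E(-1)^{\langle x,y\rangle}|\le e^{-q|x|}$ for all $x\in\F_2^A$. The following is our key estimate. It uses Cauchy--Schwarz to decouple a quadratic form, as in \cite{CTV}.

\begin{lemma}\label{lem:bias}
Fix $G[W]$ and let $m=|W|$. Let $A\subseteq U$ with $2\le|A|\le k$. Suppose that the rows of $Z$ in $A$ form the matrix $Z^0+Y+Y'$, where $Z^0$ is fixed and the $2m$ columns of $Y$ and $Y'$ are independent and $q$-mixing. Put $\kappa=\min(q,1/k)$. Then every nonempty $F\subseteq\binom A2$ satisfies
\[
\E\beta_F^2\le 2k\exp\Big(-\frac m{512}\min\{1,\,q\kappa\, e(F)\}\Big).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\min\{1,q\kappa e(F)\}$. Let $S,S'$ be independent uniform subsets of $W$ and put $\Delta=M_S+M_{S'}$. Then
\[
\E\beta_F^2=\E_{S,S'}\,b(\Delta),\qquad\text{where}\quad b(\Delta)=\E_{Y,Y'}(-1)^{\sum_{ab\in F}Z_a\Delta Z_b^T}.
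\]
The rows of $\Delta$ indexed by $S\setminus S'$ are rows of $M_S$, so they are linearly independent. Since $|S\setminus S'|\sim\Bin(m,1/4)$, we have $\rank(\Delta)\ge m/8$ except with probability $e^{-m/32}$. Fix $\Delta$ of rank $\rho\ge m/8$.

As $\Delta$ is symmetric, the exponent in $b(\Delta)$ has the form $g(Y)+h(Y')+\langle Y,FY'\Delta\rangle$. Let $Y''$ be an independent copy of $Y'$ and let $N=F(Y'+Y'')\Delta$. By Cauchy--Schwarz in $Y$,
\[
b(\Delta)^2\le\E_{Y',Y''}\big|\E_Y(-1)^{\langle Y,N\rangle}\big|\le\E\, e^{-q|N|}.
\]

It remains to show that $|N|$ is usually large. Let $\delta_a$ be the degree of $a$ in $F$, and let $A'=\{a\in A:\delta_a\ge e(F)/k\}$. The degrees outside $A'$ sum to at most $e(F)$, so $\sum_{a\in A'}\delta_a\ge e(F)$. For $a\in A'$ we have $N_a=\eta\Delta$ with $\eta=F_a(Y'+Y'')$. The entries of $\eta$ are independent and satisfy $0\le\E(-1)^{\eta_w}\le e^{-2q\delta_a}$. Therefore Lemma~\ref{lem:weight} applies with $\theta_a=\min(q\delta_a,1)/4$. Observe that
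\[
\theta_a\ge\lambda/4\qquad\text{and}\qquad\theta_a\ge\kappa\delta_a/4,
\]
because $\delta_a\ge e(F)/k\ge\kappa e(F)$ and $\kappa\delta_a\le1$, respectively. So, except with probability $ke^{-\lambda\rho/32}$, we have
\[
q|N|\ge q\sum_{a\in A'}\theta_a\rho/2\ge q\kappa e(F)\rho/8\ge\lambda\rho/8.
\]
It follows that $b(\Delta)^2\le(k+1)e^{-\lambda m/256}$. Hence
\[
\E\beta_F^2\le e^{-m/32}+\sqrt{k+1}\,e^{-\lambda m/512}\le2ke^{-\lambda m/512}.\qedhere
\]
\end{proof}

We finish with two standard facts about regular graphs.

\begin{lemma}\label{lem:regular}
If $nd$ is even and $p=d/(n-1)\le1$, then $G(n,p)$ is $d$-regular with probability at least $n^{-n-2}$.
\end{lemma}

\begin{proof}
The most likely number of edges is $nd/2$, so it has probability at least $n^{-2}$. There are at most $n^n$ degree sequences. It thus suffices to show that the regular sequence has the most realizations among those with sum $nd$.

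Suppose that $d_u\ge d_v+2$. Let $D$ be the set of vertices outside $\{u,v\}$ adjacent to exactly one of $u$ and $v$. Fix $D$ and all adjacencies other than those between $\{u,v\}$ and $D$. If such a class contains a realization, then it contains $\binom{|D|}i$ of them for some $i\ge|D|/2+1$. It also contains $\binom{|D|}{i-1}\ge\binom{|D|}i$ realizations of the sequence in which $d_u,d_v$ are replaced by $d_u-1,d_v+1$. Repeating this step leads to the regular sequence.
\end{proof}

The second fact is proved by the switching method of McKay \cite{McK}.

\begin{lemma}\label{lem:switch}
Let $1\le d=o(n)$. Let $H$ be a subgraph of some $d$-regular graph on $[n]$, with $e(H)\le nd/4$. Put $r_x=d-\deg_H(x)$ and $R=\sum_xr_x$. If $u\ne x$ and $ux\notin H$, then
\[
\PP(ux\in G_{n,d}\mid H\subseteq G_{n,d})=(1+o(1))\,r_ur_x/R.
\]
\end{lemma}

\begin{proof}
Consider the $d$-regular graphs containing $H$, and call their edges outside $H$ \emph{free}. A switching replaces three distinct free edges $ux,zy,y'z'$ by three distinct non-edges $uz,yy',z'x$. We allow $z=z'$.

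A graph containing $ux$ admits $R^2-O(d^2R)$ switchings. Indeed, there are $R^2$ choices of ordered free edges $(z,y)$ and $(y',z')$. Such a choice is valid if all four vertices avoid $N[u]\cup N[x]$ and $y',z'\notin N[y]$.

A graph not containing $ux$ arises from $r_ur_x(R-O(d^2))$ switchings. Indeed, after choosing free edges $uz$ and $z'x$, we may take any ordered free edge $(y,y')$ avoiding $N[z]\cup N[z']$.

Since $R\ge nd/2$, both $d^2/R$ and $r_ur_x/R$ are $o(1)$. The lemma follows by double counting.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $B=2^{16}$. We begin with the case where $d^*$ is large.

\begin{lemma}\label{lem:dense}
Let $q=d^*/n$. Suppose that the integer $k$ satisfies
\[
\log n\le k\le\sqrt{n/B}\qquad\text{and}\qquad q\min(q,1/k)\,n\ge B\log n.
\]
Then $u(G_{n,d})\ge k$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
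Let $p=d/(n-1)$ and $G\sim G(n,p)$. Conditioned on being $d$-regular, $G$ has the law of $G_{n,d}$. By Lemma~\ref{lem:regular}, it suffices to prove that $\PP(u(G)<k)\le n^{-2n}$.

Fix a set $W$ of $\lceil n/2\rceil$ vertices and condition on $G[W]$. Let $U$ be a set of $2k$ vertices outside $W$. For nonempty $F\subseteq\binom U2$, define
\[
\omega(F)=\min\{k^2,\,e(F)\log n\}\ge\log n.
\]
Since $\binom{2k}2\le2k^2\le n$, we have
\begin{equation}\label{eq:sum}
\sum_{F\ne\varnothing}e^{-3\omega(F)}\le\big((1+n^{-3})^{n}-1\big)+2^{2k^2}e^{-3k^2}<1.
\end{equation}

Note that $|1-2p|\le1-2q\le(1-q)^2$. So a $\Ber(p)$ variable is the sum modulo $2$ of two independent $\Ber(q/2)$ variables and a third independent bit. A vector with independent $\Ber(q/2)$ entries is $q$-mixing. After conditioning on the third bits, we may therefore apply Lemma~\ref{lem:bias} with $2k$ in place of $k$. Our assumptions give
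\[
\E\beta_F^2\le4k\exp\Big(-\frac n{1024}\min\Big\{1,\frac{B\log n}{2n}\,e(F)\Big\}\Big)\le4ke^{-32\omega(F)}\le e^{-31\omega(F)}.
\]
Call $F$ \emph{heavy} if $|\beta_F|>e^{-3\omega(F)}$. By Markov's inequality, $F$ is heavy with probability at most $e^{-25\omega(F)}$.

Call $U$ \emph{bad} if there are heavy graphs $F_1,\dots,F_j$ whose sets $V(F_i)$ are disjoint and cover more than $k$ vertices of $U$. If $U$ is not bad, take a maximal family of vertex-disjoint heavy graphs. It leaves at least $k$ vertices uncovered, and no heavy graph lies on them. By \eqref{eq:sum} and Lemma~\ref{lem:criterion}, these vertices form a universal set, and so $u(G)\ge k$.

Any family as in the definition has at least $k/2$ edges in total. Since $k\ge\log n$, it satisfies $\sum_i\omega(F_i)\ge(k/2)\log n$. The events that its members are heavy depend on disjoint sets of rows of $Z$, so they are independent. Summing over all families and using \eqref{eq:sum}, we obtain
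\[
\PP(U\text{ is bad})\le e^{-22(k/2)\log n}\prod_{F\ne\varnothing}\big(1+e^{-3\omega(F)}\big)\le n^{-10k}.
\]
Finally, there are at least $n/(5k)$ disjoint choices of $U$ outside $W$. Given $G[W]$, the events that they are bad are independent. So all of them are bad with probability at most $n^{-2n}$.
\end{proof}

Next we treat small degrees. We delete a closed neighborhood so that the result also applies to complements.

\begin{lemma}\label{lem:sparse}
The following holds for every sufficiently small constant $c>0$. Let $3\le d\le\sqrt{Bn\log n}$, let $G\sim G_{n,d}$, and fix a vertex $v_0$. Then with probability $1-o(1)$,
\[
u(G-N[v_0])\ge k:=\big\lfloor c\sqrt{n/\log n}\big\rfloor.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ be a small absolute constant, and take $c$ small in terms of $\eps$. Constants in $O(\cdot)$ do not depend on $\eps$ or $c$. Put $s=\lfloor\eps n/(dk)\rfloor$. Since $\eps n/(dk)\ge\eps/(c\sqrt B)$, we may assume $s\ge100$.

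We reveal $G$ gradually, and write $H$ for the graph of exposed edges. To \emph{expose an edge at $u$} is to choose one of the unexposed edges at $u$ uniformly at random and add it to $H$. At any time, $G$ is uniform among the $d$-regular graphs containing $H$. We will expose only $O(\eps n)$ edges. By Lemma~\ref{lem:switch}, given the past, the other end of the new edge equals a given vertex $x$ with probability
\begin{equation}\label{eq:expose}
\text{at most }\frac3n,\qquad\text{and at least }\frac1{2n}\ \text{ if }\deg_H(x)\le1,\ x\ne u\text{ and }ux\notin H.
\end{equation}
All estimates holding with high probability below follow from \eqref{eq:expose}, by comparison with a binomial variable and Chernoff's bound. When an estimate depends on an earlier one, we stop the process at the first time the earlier one fails.

\smallskip
\emph{Growing trees.} First expose all edges at $v_0$. We then grow $20k$ rooted trees, one after another. Their vertices are of two kinds, \emph{ports} and \emph{connectors}. A vertex is \emph{fresh} if it lies on no exposed edge and has not been chosen as a root. A \emph{tip} is a port on at most one exposed edge.

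Each tree starts with a fresh vertex as its root, which is a port. We then perform $s$ steps, stopping early if the tree has no tip. In a step we choose a tip $u$ of the current tree and do the following for $i=1,2$.
\begin{itemize}
\item Expose an edge $uc_i$ at $u$.
\item Expose all the other edges at $c_i$. Let $p_i$ be the other end of the first of them.
\end{itemize}
The step is \emph{aborted} as soon as $c_i$ or $p_i$ turns out not to have been fresh, or a newly exposed edge leads to a port of any tree, or an edge at $c_2$ leads to $p_1$. If the step is not aborted, we add the paths $uc_1p_1$ and $uc_2p_2$ to the tree, with $c_1,c_2$ as connectors and $p_1,p_2$ as ports.

Every tree vertex is fresh when it is found, and all edges at a connector are exposed. So the trees are disjoint and avoid $N[v_0]$. Moreover, a connector has no fresh neighbor, and its only neighbors in the union of the trees are its parent and its child. There may be edges between ports, and these will do no harm.

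\begin{claim}\label{cl:trees}
With high probability, at least $4k$ trees have at least $s/4$ tips after all trees have been grown.
\end{claim}

\begin{proof}
At all times there are $O(\eps n)$ vertices that are not fresh and $O(\eps n/d)$ ports. A step exposes at most $2d$ edges. By \eqref{eq:expose}, it is therefore aborted with conditional probability at most some $\pi=O(\eps)$.

A completed step increases the number of tips by one. An aborted step destroys at most two tips, namely $u$ and possibly one more in some tree. For a given tree, the conditional probability that more than $j/6$ of the first $j$ steps are aborted for some $j$ is at most $\sum_{j\ge1}2^j\pi^{j/6}\le1/2$. If this does not happen, then the tree has at least $1+j/2$ tips after $j$ steps, for each $j\le s$. So with high probability at least $8k$ trees have at least $s/2$ tips when they are finished.

With high probability only $O(\eps ks)$ steps are aborted in total. Hence only $O(\eps k)$ trees lose more than $s/4$ tips after they are finished.
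\end{proof}

Let $T_1,\dots,T_{4k}$ be trees as in Claim~\ref{cl:trees}. In each $T_a$ choose disjoint sets $P_{a,1},P_{a,2}$ of $\lfloor s/8\rfloor$ tips, and put $O_i=\bigcup_aP_{a,i}$ for $i=1,2$. Each of these tips has exactly $d-1$ unexposed edges. So the number of unexposed edge-ends at $O_i$ is
\[
t=4k\lfloor s/8\rfloor(d-1)\in[\eps n/7,\ \eps n/2].
\]
Let $H_0$ be the graph exposed so far, and let $X$ be the set of vertices that are now fresh. Define
\[
W_i=\{w\in X:\ w\text{ has exactly one neighbor in }O_i\},\qquad W=W_1\cap W_2.
\]
For $w\in W_i$, let $f_i(w)$ be its neighbor in $O_i$.

\begin{claim}\label{cl:W}
With high probability, $|W|\ge\gamma n$ where $\gamma=\eps^2/700$, and at least $2k$ indices $a$ satisfy
\begin{equation}\label{eq:fibers}
|f_i^{-1}(P_{a,i})|\ge\frac{|W_i|}{8k}\qquad\text{for }i=1,2.
\end{equation}
\end{claim}

\begin{proof}
Expose the remaining edges at $O_1$, and then those at $O_2$. Call an exposure at $O_i$ \emph{wasteful} if the edge leads outside $X$, or to a vertex already joined to $O_i$. Each exposure is wasteful with conditional probability $O(\eps)$. So with high probability there are $O(\eps t)$ wasteful exposures.

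Among the $2t$ edge-ends at $O_1$ and $O_2$, at most two for each wasteful exposure fail to lead to the corresponding set $W_i$. Hence $t/2\le|W_i|\le t$. Also, for all but $O(\eps k)$ indices $a$, at least half of the $t/(4k)$ edge-ends at $P_{a,i}$ lead to $W_i$ for both $i$. This gives \eqref{eq:fibers}.

It remains to bound $|W|$. The number of exposures at $O_2$ lies between $t/2$ and $t$. Each of them hits $W_1$ with conditional probability at most $3t/n$, so with high probability there are at most $4t^2/n$ such hits. Thus at all times at least $t/3$ vertices of $W_1$ have not been hit from $O_2$, and each of them lies on just one exposed edge. By \eqref{eq:expose}, every exposure at $O_2$ hits a new vertex of $W_1$ with conditional probability at least $t/(6n)$. It hits a previously hit vertex of $W_1$ with conditional probability at most $12t^2/n^2$. So with high probability
\[
|W|\ge\frac{t^2}{13n}-\frac{13t^3}{n^2}\ge\frac{t^2}{14n}\ge\gamma n.\qedhere
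\]
\end{proof}

We now discard the order in which edges were exposed in the proof of Claim~\ref{cl:W}. Condition on the growth of the trees, on $W_1$ and $W_2$, and on all edges of $G$ other than those between $O_1$ and $W_1$ and those between $O_2$ and $W_2$. This fixes $G[W]$. By regularity, it also fixes the sizes of the fibers of $f_1$ and $f_2$. So it determines whether the conclusion of Claim~\ref{cl:W} holds. We assume that it does, and relabel the trees so that \eqref{eq:fibers} holds for $a=1,\dots,2k$.

Permuting the values of $f_i$ among the vertices of $W_i$ gives another $d$-regular graph that contains $H_0$ and agrees with the conditioning. Therefore $f_1$ and $f_2$ are independent, and each is uniform among the maps with its given fiber sizes.

\smallskip
\emph{Merging the trees.} Delete all vertices outside $W\cup T_1\cup\dots\cup T_k$. In particular $N[v_0]$ is deleted, and every remaining connector has degree two. Let $p$ be a port that is a leaf of its tree and not the root. Let $x$ be its parent, and let $p'$ be the parent of $x$. Apply the local complementations at $x,p,x$, which form the pivot on the edge $xp$, and then delete $x$ and $p$.

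On the remaining vertices, a pivot on $xp$ toggles the pairs that meet two of the three sets $N(x)\cap N(p)$, $N(x)\setminus N[p]$ and $N(p)\setminus N[x]$ (see \cite{Oum}). Here $N(x)=\{p,p'\}$. So the only effect is to toggle the pairs between $p'$ and $N(p)\setminus\{x,p'\}$. No connector is affected, and neither is the graph on $W$.

We repeat this until only the $k$ roots remain, and identify them with $U=[k]$. The result is a vertex-minor $G'$ of $G-N[v_0]$ on $U\cup W$ with $G'[W]=G[W]$. The entry $Z_{aw}$ of its biadjacency matrix is the parity of the number of ports of $T_a$ adjacent to $w$ in $G$. Hence $Z=Z^0+Y+Y'$, where $Z^0$ is fixed by the conditioning and
\[
Y_{aw}=\mathbf 1[f_1(w)\in P_{a,1}],\qquad Y'_{aw}=\mathbf 1[f_2(w)\in P_{a,2}].
\]

\begin{claim}\label{cl:moment}
In $G'$, every nonempty $F\subseteq\binom U2$ satisfies $\E\beta_F^2\le n^{-8e(F)}$.
\end{claim}

\begin{proof}
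Let $A=V(F)$, so that $|A|\le2e(F)$. For $w\in W_i$, let $\ell_i(w)=a$ if $f_i(w)\in P_{a,i}$ for some $a\in A$, and let $\ell_i(w)=*$ otherwise. Then $\beta_F$ is a function of $\ell_1$ and $\ell_2$. These are independent uniform arrangements of two fixed multisets.

Compare this with the model in which all labels $\ell_i(w)$ are independent, each drawn from the empirical distribution of the $i$-th multiset. Conditioning that model on the two multisets recovers the true law. The prescribed counts form a mode of the relevant multinomial distribution. So each multiset occurs with probability at least $(n+1)^{-|A|}$. As $\beta_F^2\ge0$, passing to the independent model costs a factor of at most $(n+1)^{2|A|}\le n^{5e(F)}$.

In the independent model, let $y$ be a column of $Y$ or $Y'$, restricted to $A$. By \eqref{eq:fibers}, $y$ equals each standard basis vector with probability at least $1/(8k)$. Applying \eqref{eq:fibers} to the indices $k+1,\dots,2k$, we see that $y=0$ with probability at least $1/8$. So for every $x\in\F_2^A$, each value of $\langle x,y\rangle$ other than the impossible value $1$ at $x=0$ has probability at least $|x|/(8k)$. It follows that $y$ is $q$-mixing with $q=1/(4k)$. Lemma~\ref{lem:bias} now gives, in the true model,
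\[
\E\beta_F^2\le n^{5e(F)}\cdot2k\exp\Big(-\frac{\gamma n\,e(F)}{8192\,k^2}\Big).
\]
Since $n/k^2\ge c^{-2}\log n$, this is at most $n^{-8e(F)}$ when $c$ is small.
\end{proof}

By Claim~\ref{cl:moment},
\[
\E\sum_{F\ne\varnothing}|\beta_F|\le(1+n^{-4})^{k^2}-1=o(1).
\]
Markov's inequality and Lemma~\ref{lem:criterion} show that $U$ is universal in $G'$ with high probability. This proves the lemma.
\end{proof}

The theorem follows by combining the two ranges.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c\le1/B$ small enough for Lemma~\ref{lem:sparse}. Halving $c$ at the end accounts for rounding. Let $q=d^*/n$.

For (b), let $k=\lfloor c\sqrt n\rfloor$. Then $q\ge\log n/\sqrt n$ and $\min(q,1/k)\ge B/\sqrt n$, so Lemma~\ref{lem:dense} applies.

For (a), let $k=\lfloor c\sqrt{n/\log n}\rfloor$. If $d^*\ge\sqrt{Bn\log n}$, then both $q$ and $1/k$ are at least $\sqrt{B\log n/n}$, and Lemma~\ref{lem:dense} applies again. If $d=d^*<\sqrt{Bn\log n}$, we use Lemma~\ref{lem:sparse}. In the remaining case, the complement $\overline G$ of $G=G_{n,d}$ has the law of $G_{n,d^*}$, with $3\le d^*<\sqrt{Bn\log n}$. The subgraph of $G*v_0$ induced on $N_G(v_0)$ is exactly $\overline G-N_{\overline G}[v_0]$. So Lemma~\ref{lem:sparse}, applied to $\overline G$, gives $u(G)\ge k$ with high probability.
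\end{proof}

\section{Concluding remarks}\label{sec:conclude}

Theorem~\ref{thm:main} shows that a typical $d$-regular graph state is a universal resource exactly when $3\le d\le n-4$. We do not determine the order of $u(G_{n,d})$ when $d^*<\sqrt n\log n$, where our bounds differ by a factor of order $\sqrt{\log n}$. The loss comes from allowing an arbitrary graph on $W$ in Lemma~\ref{lem:bias}. If $W$ is independent and each of its vertices has two random neighbors in $U$, then about $k^2\log k$ vertices are needed just to give every pair in $U$ a common neighbor. We expect that the edges inside $W$ can be used to avoid this.

\begin{conj}
For all $3\le d\le n-4$, we have $u(G_{n,d})=\Theta(\sqrt n)$ with high probability.
\end{conj}

Like the argument in \cite{AFFMP}, our proof shows that a suitable set $S$ exists and does not say how to find it. Thus the measurement pattern that extracts a grid is non-uniform advice depending on the graph. The theorem also concerns measurement bases that we are free to choose. It does not address the hardness of sampling in a random product basis, which is the other theme of \cite{GHH}.

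\begin{question}
Is there a polynomial-time algorithm that, with high probability, finds a square grid with $n^{\Omega(1)}$ vertices as a vertex-minor of $G_{n,d}$ when $d$ is close to $n/2$?
\end{question}

\end{document}
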